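\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\Zh{\widehat{\mathbb{Z}}}
\newcommand\CC{\mathcal{C}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The limits of covering congruences]{The limits of covering congruences for the Erd\H{o}s--Straus--Schinzel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D68, 11B25; secondary 11N37}

\begin{abstract}
Schinzel conjectured that for each $m$ the equation
$$\frac mn=\frac1x+\frac1y+\frac1z$$
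is solvable for all large $n$. When $x,y,z$ may have either sign, this has been proved for small $m$ by finite lists of polynomial identities. We show that such a list exists for only finitely many $m$. In fact only $O_\eps(m^\eps)$ of the primitive residue classes modulo $m$ can be settled by finitely many identities. For the Erd\H{o}s--Straus conjecture ($m=4$ and $x,y,z>0$) the classical obstruction excludes the quadratic residues. We show that almost all non-residues are excluded too: modulo a prime $\ell$, only $O_\eps(\ell^\eps)$ classes can be settled by finitely many identities.
\end{abstract}

\maketitle

\section{Introduction}

Given natural numbers $m\geq4$ and $n$, consider the Diophantine equation
\begin{equation}\label{xyz}
\frac mn=\frac1x+\frac1y+\frac1z .
\end{equation}
A \emph{signed solution} is a solution in non-zero integers, and a \emph{positive solution} is one with $x,y,z>0$. The \emph{Erd\H{o}s--Straus conjecture} predicts a positive solution for $m=4$ and every $n\geq2$. Schinzel conjectured that for each fixed $m$ there is a solution for all large $n$. This is open in both its positive and its signed form; see \cite{sierpinski} and \cite[D11]{guy}.

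Much is known for typical $n$. Vaughan \cite{vaughan} bounded the number of $n\leq N$ without a positive solution by $N\exp(-c_m\log^{2/3}N)$, and Trybushnyi \cite{tryb} has recently raised the exponent to $3/4$. Elsholtz and Tao \cite{et} showed that for $m=4$ a prime $p$ has $(\log p)^{3+o(1)}$ positive solutions on average. Pomerance and Weingartner \cite{pw} showed that for large $m$ there are exceptions as large as $\exp(m^{1/3-o(1)})$.

For \emph{all} large $n$, we know of only one method that has succeeded: one splits the integers into finitely many residue classes and gives a formula on each. For instance,
\begin{equation}\label{example}
\frac4n=\frac1{(n-1)/2}+\frac1{(n+1)/2}-\frac1{n(n^2-1)/4}
\end{equation}
handles all odd $n>1$. The signed conjecture was established for successively larger $m$ in \cite{sierpinski,sedlacek,palama}, and for $m\leq35$ by Stewart and Webb \cite{sw}; see also \cite{ss}. In this paper we study how far this method can go.

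By an \emph{identity} we mean a triple of non-zero polynomials $P_1,P_2,P_3\in\Q[t]$ with
$$\frac mt=\frac1{P_1(t)}+\frac1{P_2(t)}+\frac1{P_3(t)}.$$
It is \emph{positive} if the three leading coefficients are positive. It \emph{applies} at $n$ if the three values $P_i(n)$ are non-zero integers. We call a primitive class $r\bmod M$ (so $(r,M)=1$) \emph{coverable} if there is a finite set of identities, at least one of which applies at each sufficiently large prime of the class. If the identities can be taken positive, the class is \emph{positively coverable}. There is no restriction on the number of identities or on their coefficients, so the class may be subdivided as finely as one likes. Let $\kappa_m(M)$ and $\kappa_m^+(M)$ be the numbers of coverable and of positively coverable classes modulo $M$. A proof of the signed conjecture for $m$ by finitely many identities would give $\kappa_m(1)=1$.

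Two obstructions to positive identities are classical. No such identity is valid on a class containing $1$, and for $m=4$ none is valid on a primitive class containing a square \cite{mordell,schinzel,yamamoto}; see \cite{bl} for an explanation of the latter by the Brauer group. They leave two routes open. The first is to allow signs. Both obstructions then vanish, as one sees from \eqref{example} and from the formula
\begin{equation}\label{one}
\frac mn=\frac1{k}-\frac1{2nk}-\frac1{2nk}\qquad(n=mk+1).
\end{equation}
To our knowledge, nothing has prevented a finite list of identities from existing for every $m$. Our main theorem rules this out. We write $\omega(M)$ for the number of distinct primes dividing $M$. Implied constants are absolute unless a subscript indicates otherwise.

\begin{theorem}[Signed identities]\label{main}
For each $\eps>0$ there is a constant $C_\eps$ such that
$$\frac{\kappa_m(M)}{\phi(M)}\ll_\eps m^{-1+\eps}\log^{C_\eps}(3+\omega(M))$$
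for all $m\geq4$ and $M\geq1$. In particular:
\begin{enumerate}
\item[(i)] there is an $m_0$ such that, for $m\geq m_0$, every finite set of identities fails to apply at infinitely many primes;
\item[(ii)] $\kappa_m(m)\ll_\eps m^\eps$.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) are the cases $M=1$ and $M=m$. By \eqref{one} we have $\kappa_m(m)\geq1$, so the exponent $-1$ is best possible. The constant $m_0$ is effective, but we have not computed it.

The second route concerns the Erd\H{o}s--Straus conjecture itself. A prime is not a square, so it is a quadratic non-residue modulo some prime $\ell$. One could therefore try to cover the non-residues modulo each $\ell$ in turn, which would not conflict with either obstruction. The classical identities modulo $840$ \cite{mordell} achieve this for $\ell=3,5,7$, so that $\kappa_4^+(\ell)=(\ell-1)/2$ for these primes. This pattern does not persist.

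\begin{theorem}[Prime moduli]\label{prime}
For every prime $\ell$ and every $\eps>0$ one has $\kappa_4^+(\ell)\ll_\eps\ell^\eps$.
\end{theorem}

It does not help to use many large primes $\ell$ at once, or to replace quadratic characters by characters of any fixed order. Let $\Zh=\prod_\ell\Z_\ell$. A unit $\nu\in\Zh^\times$ is the same thing as a compatible choice of a primitive class $\nu\bmod M$ for every $M$.

\begin{theorem}[Prescribed residues]\label{prescribed}
For each $\delta>0$ there is a $y$ with the following property. For every prime $\ell>y$, let $T_\ell$ be a set of at least $\delta\ell$ primitive classes modulo $\ell$. Then there exists $\nu\in\Zh^\times$, with $\nu\bmod\ell\in T_\ell$ for all $\ell>y$, such that none of the classes $\nu\bmod M$ is positively coverable for $m=4$.
\end{theorem}

For example, $\nu$ may be a non-residue modulo every large prime.

A more flexible method is to try a bounded number of values of $x$ near $n/m$, and to look for $y,z$ using the complete factorisation of $nx$. On Dickson's conjecture (that an admissible finite set of linear forms is simultaneously prime infinitely often) this fails too. This is our only conditional statement.

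\begin{proposition}[Unbounded search]\label{search}
Assume Dickson's conjecture. There is an $m_1$ such that for all $m\geq m_1$ and $E\in\N$ there are infinitely many primes $p$ for which \eqref{xyz}, with $n=p$, has no signed solution with $|mx-p|\leq E$.
\end{proposition}

\begin{remark}
These results fall short of deciding any of the conjectures, and they do not improve the bounds for the exceptional set. They are also not evidence against the conjectures: a prime that escapes one finite list is expected to be caught by an identity of larger modulus. We do not know whether Theorem \ref{main} extends to four or more signed terms, or whether Theorem \ref{prescribed} holds for $m=5$.
\end{remark}

The proofs have three ingredients. In Sections \ref{rep-sec} and \ref{poly-sec} we reduce all identities to eight families of residue classes. Seven are signed versions of the families of Elsholtz and Tao \cite[Proposition 1.9]{et} (see also Salez \cite{salez}), whose coordinates and method we follow. The eighth occurs only when signs are allowed. In Section \ref{div-sec} we show that the number of these classes with modulus $q$ behaves in all moments like a divisor function, uniformly in $m$.

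The third ingredient, in Section \ref{cover-sec}, comes from Hough's solution \cite{hough} of the minimum modulus problem. We use a simple form of the distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{bbmst}. Systems with repeated moduli were treated in \cite{ffkpy,kkl}; here the multiplicities are unbounded and are controlled on average. A union bound would not suffice, since the densities of our classes have a divergent sum. Section \ref{square-sec} recalls the quadratic obstruction, and Sections \ref{proof-sec} and \ref{search-sec} complete the proofs. Standard facts are collected in Appendix \ref{app}.

\section{Representation of signed solutions}\label{rep-sec}

The parametrisation of \cite[Section 2]{et} survives the introduction of signs.

\begin{proposition}[Description of signed solutions]\label{param}
Let $p>m$ be prime, and let $(x,y,z)$ be a signed solution of \eqref{xyz} with $n=p$. After permuting $x,y,z$, there are non-zero integers $a,b,c,d,e,f$ with
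\begin{equation}\label{ce}
ce=a+b
\end{equation}
such that one of the following holds.

\emph{Type I:} $(x,y,z)=(abdp,acd,bcd)$, and
\begin{align}
mabd&=pe+1, & macd&=p+f,\label{I-a}\\
ef&=ma^2d+1, & bf&=pa+c, & f\cdot(mbcd-p)&=p^2+mc^2d.\label{I-b}
\end{align}

\emph{Type II:} $(x,y,z)=(abd,acdp,bcdp)$, and
\begin{align}
mabd&=p+e, & macd&=f+1,\label{II-a}\\
ef&=p+ma^2d, & bf&=pc+a.\label{II-b}
\end{align}
In both cases, writing $(X,Y,Z)=(abd,acd,bcd)$, we have
\begin{equation}\label{gcds}
|d|=\gcd(X,Y,Z),\quad |ad|=\gcd(X,Y),\quad |bd|=\gcd(X,Z),\quad |cd|=\gcd(Y,Z).
\end{equation}
\end{proposition}

\begin{proof}
The prime $p$ divides at least one of $x,y,z$. It does not divide all three, since $m>3$. So we may assume either that $(x,y,z)=(pX,Y,Z)$ with $p\nmid YZ$, or that $(x,y,z)=(X,pY,pZ)$ with $p\nmid X$. In these two cases
$$m=\frac1X+\frac pY+\frac pZ\qquad\text{and}\qquad m=\frac pX+\frac1Y+\frac1Z$$
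respectively.

For every prime $\ell$, the largest of the $\ell$-adic valuations of $X,Y,Z$ is attained at least twice. For $\ell\neq p$ this holds because $m$ is an integer. For $\ell=p$, the first equation gives $p\nmid X$, and the second shows that $Y$ and $Z$ have the same valuation. Defining $|a|,|b|,|c|,|d|$ by \eqref{gcds}, we therefore get $|X|=|abd|$, $|Y|=|acd|$ and $|Z|=|bcd|$. Take $c>0$, give $d$ the sign of $XYZ$, and give $a,b$ the signs of $Y/d$, $Z/d$. Then $(X,Y,Z)=(abd,acd,bcd)$.

The two equations become $mabcd=c+p(a+b)$, with $p\nmid c$, and $mabcd=pc+a+b$. In both cases $c\mid a+b$. Defining $e$ by \eqref{ce}, we obtain the first equation of \eqref{I-a} or \eqref{II-a}, and $e\neq0$ because $m$ divides neither $1$ nor $p$. Define $f$ by the second equation. Substitution gives \eqref{I-b} or \eqref{II-b}. Finally $f\neq0$, since neither $ma^2d+1$ nor $macd-1$ is a multiple of $m$.
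\end{proof}

\section{Classes solvable by polynomials}\label{poly-sec}

In the following list $a,b,c,d,e,f,s,u,v,w$ are non-zero integers, and the sign of a modulus is ignored. Let $\CC_m$ be the collection of all primitive residue classes of the following forms.
\begin{enumerate}
\item[(C1)] $n\equiv-f\pmod{mad}$, where $f\mid ma^2d+1$.
\item[(C2)] $n\equiv-f\pmod{mac}$ and $an\equiv-c\pmod f$, where $(f,mac)=1$. The modulus is $|macf|$.
\item[(C3)] $n\equiv-f\pmod{mcd}$ and $n\equiv\rho\pmod f$, where $(f,mcd)=1$ and $\rho^2\equiv-mc^2d\pmod f$. The modulus is $|mcdf|$.
\item[(C4)] $en\equiv-1\pmod{mab}$, where $a+b\neq0$, $e\mid a+b$ and $(e,mab)=1$.
\item[(C5)] $n\equiv-e\pmod{mab}$, where $a+b\neq0$ and $e\mid a+b$.
\item[(C6)] $n\equiv-ma^2d\pmod f$, where $f=macd-1$.
\item[(C7)] $n\equiv-e-ma^2d\pmod{made}$.
\item[(C8)] $n\equiv cw\pmod u$, $n\equiv-cw\pmod v$ and $sn\equiv v\pmod w$, where $m\mid w^2$, $u+v=csw$ and $(u,v)=(s,w)=1$. Here $u,v,w$ are pairwise coprime, and the modulus is $|uvw|$.
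\end{enumerate}
Let $\CC_m^+$ consist of the classes (C1)--(C7) whose parameters are all positive. The identity \eqref{example} corresponds to (C8) with $w=2$ and $c=s=u=v=1$.

\begin{proposition}[Classification]\label{classify}
For any identity, all sufficiently large primes at which it applies lie in a finite union of classes from $\CC_m$. If the identity is positive, the classes can be taken from $\CC_m^+$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{param} at each prime $p>m$ at which the identity applies. Partition these primes according to the type and the permutation used, and discard the finite parts. On each remaining part $X,Y,Z$ are given by rational functions of $p$, hence by polynomials (Lemma \ref{poly}(i)). By \eqref{gcds} and Lemma \ref{poly}(ii), after a further finite partition $a,b,c,d$ are given by rational functions of $p$, and hence so are $e,f$.

It thus suffices to treat an infinite set $\mathcal P$ of primes on which $a,\dots,f$ are the values of non-zero polynomials in $\Q[t]$, denoted by the same letters. The equations of Proposition \ref{param} hold identically with $t$ in place of $p$. Any of the six polynomials which is constant is a non-zero integer. Exchanging $y$ and $z$ if necessary, and redefining $f$ accordingly, we may assume $\deg a\leq\deg b$. Then \eqref{ce} gives
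\begin{equation}\label{deg}
\deg c+\deg e\leq\deg b.
\end{equation}

Consider Type I. By \eqref{I-a} we have $\deg(abd)=1+\deg e$. With \eqref{deg} this gives $\deg(acd)\leq1$, and so $\deg f\leq1$.

If $a$ and $d$ are constant, then so is $f$, because $ef=ma^2d+1$. Thus $\mathcal P$ lies in a class (C1).

If $d$ is linear, then $a,c$ are constant and $ef$ is linear. When $f$ is constant, \eqref{I-a} and \eqref{I-b} put $\mathcal P$ in a class (C2); note that $(f,mac)$ divides every $p\in\mathcal P$ and so equals $1$. When $e$ is constant, so is $b=ce-a$, and $\mathcal P$ lies in a class (C4).

If $a$ is linear, then $c,d$ are constant. When $f$ is constant, \eqref{I-a} and the last equation of \eqref{I-b} put $\mathcal P$ in finitely many classes (C3). Suppose that $f$ is linear. It divides $t^2+mc^2d$, so there are an integer $w$ with $w^2=-md$ and coprime non-zero integers $u,v$ such that
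$$f=\frac uv(t+cw),\qquad mbcd-t=\frac vu(t-cw).$$
In particular $|w|\geq2$. Evaluate at $p\in\mathcal P$ with $p>|cw|$. Both values are integers, so $u\mid p-cw$, and $p+cw=vh$ for an integer $h$. This $h$ is coprime to $cw$. The equation $p+f=macd=-acw^2$ now reads
$$(u+v)h=cw(1-aw).$$
Hence $u+v=csw$ for an integer $s$, independent of $p$, and $sh=1-aw$. It follows that $s\neq0$, that $(s,w)=1$, and that $sp\equiv svh\equiv v\pmod w$. So $p$ lies in a fixed class (C8).

Now consider Type II. Here $\deg f=\deg(acd)$, so the equation $bf=tc+a$ gives
$$\deg(abcd)\leq\max(1+\deg c,\deg a).$$
If $\deg a>1+\deg c$, this forces $\deg b=0<\deg a$, which is excluded. Therefore $\deg(abd)\leq1$, and $a$ is constant. If $b$ is constant, then so is $e$ by \eqref{deg}, and $\mathcal P$ lies in a class (C5). If $b$ is linear, then $d$ is constant, and so is one of $c,e$. Since
$$p=ef-ma^2d=macde-e-ma^2d,$$
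the set $\mathcal P$ lies in a class (C6) when $c$ is constant, and in a class (C7) when $e$ is constant.

For a positive identity, the values of $a,\dots,f$ at large primes are all positive. In particular $w^2=-md$ is impossible, and the last claim follows.
\end{proof}

From now on we regard residue classes as compact open subsets of $\Zh$.

\begin{corollary}\label{closure}
If $r\bmod M$ is coverable, then $\{\nu\in\Zh^\times:\nu\equiv r\pmod M\}$ is contained in a finite union of classes from $\CC_m$. The same holds for positively coverable classes and $\CC_m^+$.
\end{corollary}

\begin{proof}
By Proposition \ref{classify}, finitely many such classes contain all large primes $p\equiv r\pmod M$. Let $L$ be a common multiple of $M$ and of their moduli. For $\nu$ as above, Dirichlet's theorem gives arbitrarily large primes $p\equiv\nu\pmod L$. Thus $\nu$ lies in one of the classes.
\end{proof}

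\section{Upper bounds for the number of classes}\label{div-sec}

Let $N_m(q)$ be the number of classes in $\CC_m$ with modulus $q$. Extend the divisor function by $\tau(-n)=\tau(n)$ and $\tau(0)=0$, and put
$$N(q):=\tau(q)^4+\sum_{ab\mid q}\tau(a+b)^2+\sum_{a\mid q}\tau(aq+1),$$
where $a,b$ run over non-zero integers of both signs. This function does not depend on $m$.

\begin{proposition}[Counting the classes]\label{count}
For all $m\geq4$, $q,j\in\N$ and $X\geq1$ we have
\begin{align}
N_m(q)&\ll N(q),\label{major}\\
\sum_{q\leq X}\frac{N(q)^j}{q}&\ll_j\log^{O_j(1)}(3X),\label{moment}\\
\sum_{q\leq X:\,N_m(q)>0}\frac1q&\ll\frac{\log^2(3X)}m.\label{sparse}
\end{align}
\end{proposition}

\begin{proof}
We start with \eqref{major}. In (C2), (C3) and (C7) the three parameters divide $q$, and by Lemma \ref{standard}(ii) there are at most $2\tau(q)$ choices for $\rho$. These families give $O(\tau(q)^4)$ classes. In (C4) and (C5) we have $ab\mid q$, with $2\tau(a+b)$ choices for $e$. In (C8) we have $uv\mid q$, after which there are at most two choices for $w$ and $2\tau(u+v)$ for $c$. In (C6) we have $f=\pm q$, and $a,c$ divide $f+1\neq0$. This gives $O(\tau(\pm q+1)^2)$ classes, which corresponds to the terms $(\pm q,1)$ of the first sum in $N(q)$. In (C1) we have $a\mid q$, the parameter $d$ is determined up to sign, and $f\mid1\pm aq\neq0$. This proves \eqref{major}.

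Next, $N(q)$ is a sum of $O(\tau(q)^2)$ non-negative terms $T$, so
$$N(q)^j\ll_j\tau(q)^{2j}\sum_TT^j\ll\tau(q)^{4j+2}+\sum_TT^{2j}.$$
Powers of $\tau(q)$ are handled by Lemma \ref{standard}(i). In the remaining terms write $q=|ab|D$ or $q=|a|D$. Then \eqref{moment} follows once we bound
$$\Sigma_1=\sum_{0<|a|,|b|\leq X}\frac{\tau(a+b)^k}{|ab|}\qquad\text{and}\qquad\Sigma_2=\sum_{1\leq a,D\leq X}\frac{\tau(a^2D\pm1)^k}{aD}$$
by a power of $\log(3X)$, for each fixed $k$.

In $\Sigma_1$ we may assume $|a|\geq|b|$, so that $|a|\geq|a+b|/2$. We then sum over $b$ and $a+b$ separately, using Lemma \ref{standard}(i).

For $\Sigma_2$, consider a dyadic box $A\leq a<2A$, $B\leq D<2B$. By Lemma \ref{landreau},
$$\tau(a^2D\pm1)^k\ll_k\sum_{h\leq2\max(A,B):\ h\mid a^2D\pm1}\tau(h)^{5k}.$$
For given $a$, the condition $h\mid a^2D\pm1$ confines $D$ to at most one class modulo $h$. For given $D$, it confines $a$ to at most $2\tau(h)$ classes. Summing first over the longer variable, we find $O(AB\tau(h)/h)$ such pairs in the box. Each box therefore contributes $O_k(\log^{O_k(1)}(3X))$ to $\Sigma_2$, and there are $O(\log^2(3X))$ boxes. This proves \eqref{moment}.

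For \eqref{sparse}, note that every modulus outside (C6) and (C8) is a multiple of $m$. In (C6) the modulus is $|mk-1|\geq m|k|/2$ for some $k\neq0$. Together these contribute $O(\log(3X)/m)$. In (C8), write $u+v=kw$ with $k\neq0$, and assume by symmetry that $|v|\geq|u|$. Then $|uvw|\geq|uk|w^2/2$, and $u,k,w$ determine $v$. The contribution is
$$\ll\log^2(3X)\sum_{w\geq1:\ m\mid w^2}\frac1{w^2}.$$
The $w$ in this sum are the multiples of a single integer $w_0\geq\sqrt m$, so the sum is $O(1/m)$.
\end{proof}

\section{Covering systems with multiplicities}\label{cover-sec}

Fix $M\geq1$ and put $\lambda:=\log(3+\omega(M))$. Let $P_M(q)$ be the largest prime factor of $q$ that does not divide $M$, with $P_M(q)=1$ if there is none. For $0<\delta\leq1$, a \emph{$\delta$-box} is a product $S=\prod_\ell S_\ell\subset\Zh$ in which each $S_\ell\subset\Z_\ell$ is compact and open, of Haar measure at least $\delta$.

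Given a $\delta$-box $S$ and a finite family $\CC$ of residue classes, consider those $\xi\in\prod_{\ell\mid M}S_\ell$ all of whose extensions to a point of $S$ are covered by $\CC$. Let $\theta_M(S,\CC)$ be the proportion of such $\xi$, with respect to Haar measure. In particular $\theta_1(S,\CC)$ is $1$ if $\CC$ covers $S$, and $0$ otherwise.

\begin{proposition}[Distortion bound]\label{distort}
Let $S$ be a $\delta$-box, and let $\CC$ be a finite family with $R(q)$ classes of each modulus $q$. Then
$$\theta_M(S,\CC)\ll_\delta\lambda^B\sum_q\frac{R(q)^2\tau(q)^B}{q\sqrt{P_M(q)}},$$
where $B\in\N$ depends only on $\delta$.
\end{proposition}

\begin{proof}
We construct a random point $\nu\in S$. First choose the coordinates $\nu_\ell$ with $\ell\mid M$ independently and uniformly from $S_\ell$. Then treat the other primes $p$ in increasing order. Given the coordinates chosen so far, let $F_p\subset S_p$ be the set of values of $\nu_p$ that would put $\nu$ in a class of $\CC$ whose modulus $q$ has $P_M(q)=p$. This is well defined, since the coordinates at all other primes dividing such a $q$ are known. Let $\alpha_p$ be the relative measure of $F_p$ in $S_p$. If $\alpha_p\leq1/2$, choose $\nu_p$ uniformly from $S_p\setminus F_p$. Otherwise choose it uniformly from $S_p$.

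By definition, $\theta_M(S,\CC)$ is at most the probability that $\nu$ is covered. If $\nu$ is covered, then either it lies in a class of $\CC$ with $P_M(q)=1$, or $\alpha_p>1/2$ for some $p$.

Put $K=2/\delta$. Conditionally on the earlier choices, each coordinate has density at most $K$ with respect to Haar measure. Hence, for every residue class,
\begin{equation}\label{spread}
\mathbb P(\nu\equiv r\bmod q)\leq K^{\omega(q)}/q.
\end{equation}
By this and Markov's inequality,
\begin{equation}\label{fail}
\theta_M(S,\CC)\leq\sum_{q:\,P_M(q)=1}\frac{R(q)K^{\omega(q)}}q+4\sum_{p\nmid M}\mathbb E\,\alpha_p^2.
\end{equation}
The first sum is acceptable, since $R(q)\leq R(q)^2$ and $2^{\omega(q)}\leq\tau(q)$.

Fix $p\nmid M$, and let $\Pi$ be the set of primes that divide $M$ or are less than $p$. Each $q$ with $P_M(q)=p$ can be written as $q=p^ik$, with $i\geq1$ and $k$ composed of primes in $\Pi$. A class $r\bmod q$ contributes at most $\delta^{-1}p^{-i}$ to $\alpha_p$, and it contributes only if $\nu\equiv r\pmod k$. Two such conditions, with moduli $k$ and $k'$, define at most one class modulo the least common multiple $[k,k']$. So \eqref{spread} gives
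$$\mathbb E\,\alpha_p^2\leq\delta^{-2}\sum_{q=p^ik}\ \sum_{q'=p^{i'}k'}\frac{R(q)R(q')}{p^{i+i'}}\,\frac{K^{\omega([k,k'])}}{[k,k']}.$$
Using $2R(q)R(q')\leq R(q)^2+R(q')^2$ and symmetry, and then summing over $i'$, we get
$$\mathbb E\,\alpha_p^2\leq\frac{\delta^{-2}}{p-1}\sum_{q=p^ik}\frac{R(q)^2}{p^i}\sum_{k'}\frac{K^{\omega([k,k'])}}{[k,k']}.$$

The sum over $k'$ is an Euler product over $\ell\in\Pi$. If $\ell^a$ exactly divides $k$ with $a\geq1$, the factor at $\ell$ is
$$\frac K{\ell^a}\Big(a+1+\frac1{\ell-1}\Big)\leq\frac{2K(a+1)}{\ell^a}.$$
If $\ell\nmid k$, the factor is $1+K/(\ell-1)\leq(\ell/(\ell-1))^K$. By Lemma \ref{standard}(iii), the sum over $k'$ is therefore
$$\ll_\delta\frac{(2K)^{\omega(k)}\tau(k)}k(\lambda\log p)^K.$$
Since $(\log p)^K/(p-1)\ll_\delta p^{-1/2}$, we conclude that for a suitable $B$
$$\mathbb E\,\alpha_p^2\ll_\delta\frac{\lambda^B}{\sqrt p}\sum_{q:\,P_M(q)=p}\frac{R(q)^2\tau(q)^B}q.$$
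Inserting this into \eqref{fail} completes the proof.
\end{proof}

Integers without a large prime factor are rare, so the factor $P_M(q)^{-1/2}$ saves more than any power of $\log q$ on average.

\begin{lemma}\label{smooth}
If $\log X\geq4\lambda^2$, then
$$\sum_{X\leq q<2X}\frac1{q\sqrt{P_M(q)}}\ll\exp\big(-\tfrac12\sqrt{\log X}\big).$$
\end{lemma}

\begin{proof}
Let $y=\exp(\sqrt{\log X})$ and $\sigma=1/\log y$. Then $y\geq\omega(M)$ and $\sigma\leq1/2$. The terms with $P_M(q)>y$ contribute $O(y^{-1/2})$. By Rankin's trick, the others contribute at most
$$X^{-\sigma}\prod_{\ell\leq y\text{ or }\ell\mid M}(1-\ell^{\sigma-1})^{-1}\leq\frac1y\exp\Big(4\sum_{\ell\leq y\text{ or }\ell\mid M}\ell^{\sigma-1}\Big).$$
We have $\ell^{\sigma-1}\leq3/\ell$ for $\ell\leq y$, and $\ell^{\sigma-1}\leq3/y$ for the at most $y$ remaining primes. So the right-hand side is $O(y^{-1}\log^{12}y)=O(y^{-1/2})$.
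\end{proof}

\begin{proposition}[Sparse sets of moduli]\label{series}
Let $0<\eta\leq1$, and let $\mathcal Q\subset\N$ satisfy
\begin{equation}\label{eta}
\sum_{q\in\mathcal Q:\ q\leq X}\frac1q\ll\eta\log^2(3X)\qquad(X\geq1).
\end{equation}
Then for all $B\in\N$ and $\eps>0$,
$$\sum_{q\in\mathcal Q}\frac{N(q)^2\tau(q)^B}{q\sqrt{P_M(q)}}\ll_{B,\eps}\eta^{1-\eps}\lambda^{O_{B,\eps}(1)}.$$
In particular, the series converges for $\mathcal Q=\N$.
\end{proposition}

\begin{proof}
Fix an integer $j\geq\max(2,2/\eps)$, and allow constants to depend on $B$ and $j$. For $i\geq0$, let $U_i$ be the part of the sum with $2^i\leq q<2^{i+1}$, and let
$$V_i=\sum_{q\in\mathcal Q:\ 2^i\leq q<2^{i+1}}\frac1{q\sqrt{P_M(q)}}.$$
Since $\tau(q)\leq N(q)$, H\"older's inequality and \eqref{moment} give $U_i\ll(i+1)^{O(1)}V_i^{1-1/j}$. By \eqref{eta} we have $V_i\ll\eta(i+1)^2$, and so
$$U_i\ll\eta^{1-2/j}(i+1)^{O(1)}V_i^{1/j}.$$
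For $i<6\lambda^2$ we use $V_i\leq1$. For $i\geq6\lambda^2$, Lemma \ref{smooth} gives $V_i\ll\exp(-\sqrt i/3)$. Summing over $i$ proves the claim.
\end{proof}

\section{Positive classes avoid the squares}\label{square-sec}

The next lemma is the classical obstruction of \cite{mordell,schinzel,yamamoto}; compare \cite[Proposition 1.6]{et}. We include a short proof of the form that we need.

\begin{lemma}\label{squares}
No class of $\CC_4^+$ contains the square of an element of $\Zh^\times$.
\end{lemma}

\begin{proof}
Let $A,h\in\N$ be such that $-h$ is the square of a unit modulo $4A$. With $\chi$ as in Lemma \ref{standard}(iv), we have
$$\Big(\frac{-A}h\Big)=\chi(h)=\chi(-1)\chi(-h)=-1.$$
So $-A$ is not a square modulo $h$.

If a class of $\CC_4^+$ contained the square $n$ of a unit, the corresponding row of the following table would contradict this. In each row the numbers that are inverted are units to the relevant modulus.
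$$
\begin{array}{c|c|c|c|c}
&A&h&-h\bmod4A&-A\bmod h\\ \hline
\text{(C1)}&d&f&n&(2a)^{-2}\\
\text{(C2)}&ac&f&n&a^2n\\
\text{(C3)}&d&f&n&\rho^2(2c)^{-2}\\
\text{(C4)}&ab&e&n^{-1}&a^2\\
\text{(C5)}&ab&e&n&a^2\\
\text{(C6)}&d&f&1&n(2a)^{-2}\\
\text{(C7)}&d&e&n&n(2a)^{-2}
\end{array}
$$
This proves the lemma.
\end{proof}

\section{Upper bounds for $\kappa_m(M)$ and $\kappa_4^+(M)$}\label{proof-sec}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S=\Zh^\times$, which is a $\frac12$-box. Apply Corollary \ref{closure} to every coverable class modulo $M$, and let $\CC\subset\CC_m$ be the union of the resulting finite families. Then
$$\kappa_m(M)/\phi(M)\leq\theta_M(S,\CC).$$
By \eqref{major}, the family $\CC$ has $O(N(q))$ classes of modulus $q$. By \eqref{sparse}, its set of moduli satisfies \eqref{eta} with $\eta=1/m$. Propositions \ref{distort} and \ref{series} now give
$$\theta_M(S,\CC)\ll_\eps m^{-1+\eps}\lambda^{O_\eps(1)},$$
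which is the main estimate. For $M=1$ and large $m$ the bound is less than $1$, so $\kappa_m(1)=0$. This is (i). For $M=m$ we have $\lambda\ll\log m$, which gives (ii).
\end{proof}

For the next two proofs, note that the squares of units form a compact open subset of $\Z_\ell$ of measure at least $1/8$.

\begin{proof}[Proof of Theorem \ref{prime}]
Denote the given prime by $M$. Let $S_M=\Z_M^\times$, and for $\ell\neq M$ let $S_\ell$ be the set of squares of units. Corollary \ref{closure} gives a finite family $\CC\subset\CC_4^+$ with
$$\kappa_4^+(M)/(M-1)\leq\theta_M(S,\CC).$$
By Lemma \ref{squares}, a class of $\CC$ whose modulus is coprime to $M$ does not meet $S$, so it may be deleted. The remaining moduli are multiples of $M$, and they satisfy \eqref{eta} with $\eta=1/M$. Here $\lambda=\log4$. Thus \eqref{major} and Propositions \ref{distort} and \ref{series} give $\theta_M(S,\CC)\ll_\eps M^{-1+\eps}$.
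\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
We may assume $\delta\leq1/8$. For $\ell\leq y$ let $S_\ell$ be the set of squares of units, and for $\ell>y$ let $S_\ell$ be the preimage of $T_\ell$ in $\Z_\ell$. Then $S\subset\Zh^\times$ is a $\delta$-box. By Lemma \ref{squares}, any class of $\CC_4^+$ that meets $S$ has a modulus with a prime factor exceeding $y$. Hence, for every finite $\CC\subset\CC_4^+$, Proposition \ref{distort} and \eqref{major} give
$$\theta_1(S,\CC)\ll_\delta\sum_{q>y}\frac{N(q)^2\tau(q)^B}{q\sqrt{P_1(q)}}.$$
By Proposition \ref{series}, this is the tail of a convergent series depending only on $\delta$. If $y$ is large in terms of $\delta$, then $\theta_1(S,\CC)<1$, and so no finite subfamily of $\CC_4^+$ covers $S$.

Since $S$ is compact and the classes are open, some $\nu\in S$ lies in no class of $\CC_4^+$. By Corollary \ref{closure}, none of the classes $\nu\bmod M$ is positively coverable.
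\end{proof}

\section{Solutions with $x$ close to $p/m$}\label{search-sec}

\begin{proof}[Proof of Proposition \ref{search}]
For each prime $\ell$, remove from $\Z_\ell^\times$ a small ball about each integer in $[-E,E]$, leaving a compact open set $S_\ell$ of measure at least $1/4$. As in the proof of Theorem \ref{main}, we have $\theta_1(S,\CC)\ll m^{-1/2}$ for every finite $\CC\subset\CC_m$, with a constant independent of $E$. So if $m$ exceeds an absolute constant, compactness gives a point $\nu\in S$ lying in no class of $\CC_m$.

Put $L_0=m\cdot(2E+1)!$ and $L=L_0^h$, and let $r\equiv\nu\pmod L$ be an integer. For $0<|e|\leq E$, let $g_e=\gcd(r+e,L)$. Since $\nu_\ell+e\neq0$ for all $\ell$, the number $g_e$ is independent of $h$ once $h$ is large. Fix $h$ so large that $L_0g_e\mid L$ for all these $e$. Then $(r+e)/g_e$ is coprime to $L$.

Consider the $2E+1$ linear forms in $k$ given by
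$$r+Lk\qquad\text{and}\qquad\frac{r+e+Lk}{g_e}\quad(0<|e|\leq E).$$
No prime dividing $L$ divides any of their values. Every other prime exceeds $2E+1$, and each form has exactly one root modulo it. So the forms are admissible. By Dickson's conjecture, there are infinitely many primes $p\equiv r\pmod L$ for which all the numbers $(p+e)/g_e$ are prime.

Suppose that infinitely many of these $p$ have a signed solution with $|mx-p|\leq E$. Passing to an infinite subset, we may assume that $e=mx-p$ is fixed and non-zero. Then $m\mid g_e$, and $x=g\pi$, where $g=g_e/m$ and $\pi=(p+e)/g_e$ is prime. Equation \eqref{xyz} gives
$$(ey-px)(ez-px)=g^2p^2\pi^2.$$
Passing again to an infinite subset, there are fixed integers $\gamma,\gamma'$ with $\gamma\gamma'=g^2$, and fixed $i,j\in\{0,1,2\}$, such that
$$x=g\pi,\qquad y=\frac{gp\pi+\gamma p^i\pi^j}e,\qquad z=\frac{gp\pi+\gamma'p^{2-i}\pi^{2-j}}e.$$

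Replace $p$ by $t$ and $\pi$ by $(t+e)/g_e$. The three resulting polynomials form an identity, since they solve \eqref{xyz} at infinitely many points. For integers $n\equiv r\pmod L$, the classes of $n$ and of $(n+e)/g_e$ modulo $e$ do not depend on $n$, because $eg_e\mid L$. The polynomials are therefore integer-valued on the whole class $r\bmod L$, and so this class is coverable. By Corollary \ref{closure}, $\nu$ lies in a class of $\CC_m$, a contradiction.
\end{proof}

\appendix

\section{Standard facts}\label{app}

The facts in the first lemma can be found in, or follow at once from, \cite{ik}.

\begin{lemma}\label{standard}\leavevmode
\begin{enumerate}
\item[(i)] For $k\in\N$ and $X\geq1$, we have $\sum_{n\leq X}\tau(n)^k/n\ll_k\log^{2^k}(3X)$.
\item[(ii)] A unit modulo $h$ has at most $2^{\omega(h)+1}\leq2\tau(h)$ square roots.
\item[(iii)] For $x\geq2$, we have $\sum_{\ell\leq x}1/\ell=\log\log x+O(1)$ and $\prod_{\ell\leq x}\ell/(\ell-1)\ll\log x$. Consequently $\prod_{\ell\mid M}\ell/(\ell-1)\ll\log(3+\omega(M))$.
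\item[(iv)] For $A\in\N$, there is a real Dirichlet character $\chi$ modulo $4A$ with $\chi(-1)=-1$, such that $\chi(h)$ is the Jacobi symbol $\left(\frac{-A}h\right)$ for all positive $h$ coprime to $4A$.
\end{enumerate}
\end{lemma}

The next lemma is a weak form of an inequality of Landreau \cite{landreau}.

\begin{lemma}\label{landreau}
Every $n\in\N$ has a divisor $h\leq n^{1/3}$ with $\tau(n)\leq4\tau(h)^5$.
\end{lemma}

\begin{proof}
List the prime factors of $n$, with multiplicity, in non-increasing order. Let $h$ be the product of those in positions $3,6,9,\dots$, so that $h^3\leq n$. A prime with exponent $a\geq1$ in $h$ has exponent at most $3a+2$ in $n$. The primes not dividing $h$ fill at most $\omega(h)+1$ runs of the list, each of length at most $2$. Hence
$$\tau(n)\leq3^{\omega(h)}\tau(h)\,4^{\omega(h)+1}\leq4\tau(h)^5,$$
as required.
\end{proof}

\begin{lemma}\label{poly}\leavevmode
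\begin{enumerate}
\item[(i)] An element of $\Q(t)$ that takes integer values at infinitely many integers is a polynomial.
\item[(ii)] Let $F_1,\dots,F_k\in\Q[t]$ be non-zero, with greatest common divisor $G$. There is a finite set $\Gamma\subset\Q$ such that $\gcd(F_1(n),\dots,F_k(n))\in\Gamma\cdot G(n)$ whenever $n\in\Z$ and all the $F_i(n)$ are non-zero integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write the function as a polynomial plus a remainder that tends to zero at infinity. The values of the polynomial at integers have bounded denominators. So the remainder vanishes at infinitely many integers, and hence identically.

For (ii), write $F_i=GH_i$. There are $C_1,C_2\in\N$ and $U_i\in\Z[t]$ with $\sum_iU_iH_i=C_1$ and $C_2H_i\in\Z[t]$. The additive group generated by the numbers $H_i(n)$ then lies between $C_1\Z$ and $C_2^{-1}\Z$, which leaves finitely many possibilities for it.
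\end{proof}

\end{document}
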